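\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\GL{\operatorname{GL}}
\newcommand\Wt{\operatorname{Wt}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{The size of the essential inequalities\\ of the Kronecker cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triples of partitions with at most $n$ parts and nonzero Kronecker
coefficient generate a polyhedral cone. Unlike the Horn inequalities, its
essential inequalities have coefficients other than $0$ and $\pm1$, and the
known upper bounds on these coefficients are exponential in $n$. We prove
that the largest coefficient is $\exp(\Theta(\sqrt n))$, and we determine the
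order of its logarithm in every format.

We also show that a triple of partitions of polynomial size outside the cone
can be at distance $\exp(-\Theta(\sqrt n))$ from it, and no closer. Finally,
the largest coefficient of the generalized Pauli constraints for fermions in
$n$ orbitals is again $\exp(\Theta(\sqrt n))$.
\end{abstract}

\section{Introduction}

Let $\alpha$, $\beta$ and $\gamma$ be partitions of an integer $s$. The
Kronecker coefficient $g_{\alpha\beta\gamma}$ is the dimension of the space
of invariants in the tensor product of the three corresponding irreducible
representations of the symmetric group. Fix integers
\begin{equation}\label{eq:format}
2\leq a\leq b\leq c\leq ab .
\end{equation}
The triples with $g_{\alpha\beta\gamma}\neq0$ having at most $a$, $b$ and $c$
parts generate a convex polyhedral cone $K(a,b,c)\subset\QQ^{a+b+c}$, the
\emph{Kronecker cone}. Nothing is lost by assuming $c\leq ab$, since $\gamma$
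cannot have more than $ab$ parts. The section $P(a,b,c)$ of this cone by
$|\alpha|=1$ is the \emph{Kronecker polytope}. It describes the spectra of the
marginals of a pure tripartite quantum state \cite{Kl}.

Each facet of $K(a,b,c)$ is given by an inequality
\begin{equation}\label{eq:phi}
\varphi(\alpha,\beta,\gamma)=\sum_i x_i\alpha_i+\sum_j y_j\beta_j
+\sum_k z_k\gamma_k\geq0 .
\end{equation}
We scale $\varphi$ so that the numbers $x_i+y_j+z_k$ are integers with
greatest common divisor one. The \emph{height} of the facet is then
$\max|x_i+y_j+z_k|$. If one uses $|\alpha|=|\beta|=|\gamma|$ to make
$x_a=y_b=0$, then all the coefficients are integers, and the height is their
largest absolute value up to a factor of three. Let $\hgt(a,b,c)$ be the
largest height of a facet.

For the Littlewood--Richardson coefficients, the analogous cone is cut out by
the Horn inequalities, whose coefficients are $0$ and $\pm1$ in every rank
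(see \cite{Fu}). For the Kronecker cone, general descriptions of the
inequalities are available \cite{Kl,Re,VW}, but explicit lists have been
computed only in small formats \cite{Kl,VW,BDR}, and larger coefficients appear
in them. B\"urgisser, Christandl, Mulmuley and Walter \cite{BCMW} used the
bound $\hgt(n,n,n)\leq n^{O(n)}$ to prove that membership in the cone is in
$\mathrm{NP}\cap\mathrm{coNP}$. Hadamard's inequality gives $2^{O(n)}$. To our
knowledge, the literature contains neither a subexponential upper bound nor a
superpolynomial lower bound. Our main result determines the growth.

\begin{theo}\label{th:kron}
Assume \eqref{eq:format} and $c\geq9$. Set $m=\min(a,\lfloor\sqrt c\rfloor)$.
Then
$$
\Big(\frac{2c}{m^2}\Big)^{m/12}\leq\hgt(a,b,c)\leq
\Big(\frac{2c}{m^2}\Big)^{110\,m}.
$$
In particular, $\hgt(n,n,n)=\exp(\Theta(\sqrt n))$.
\end{theo}

For fixed $a$, the height thus grows like a power of $c$ whose exponent is of
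order $a$. We have not tried to optimize the constants.

The height controls how close to the cone a lattice point outside it can be.
In the next statement, distances are taken in the $\ell^1$-norm.

\begin{theo}\label{th:gap}
There is a constant $C$ such that the following holds for all $n\geq9$.
\begin{enumerate}
\item If $\lambda\notin K(n,n,n)$ is a triple of partitions of $s$ with at most
$n$ parts, then
$$\dist(\lambda/s,P(n,n,n))\geq 2^{-C\sqrt n}/s .$$
\item There exists such a triple with $s\leq 2n^2$ and
$$\dist(\lambda/s,P(n,n,n))\leq 2^{4-\sqrt n}/s .$$
\end{enumerate}
\end{theo}

\begin{rem}
The scaling algorithm of \cite{BFGOWW} tests membership in $P(n,n,n)$ up to a
distance $\varepsilon$, in time polynomial in $1/\varepsilon$.
Theorem~\ref{th:gap} gives the precision at which such a test becomes exact.
No inverse polynomial precision is enough, even for partitions written in
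unary. On the other hand, the Kronecker polytope behaves better than the moment
polytopes of special tensors. These can miss the triple of uniform
distributions by only $2^{-\Omega(n)}$, as shown by Franks and Reichenbach
\cite{FrRe}.
\end{rem}

The same question arises for fermions. The occupation numbers of the pure
states in $\bigwedge^N\CC^n$ form a polytope. Its inequalities, described by
Altunbulak and Klyachko \cite{AK}, are called the \emph{generalized Pauli
constraints}. The polytope has full dimension if
\begin{equation}\label{eq:fermi}
3\leq N\leq n-3\quad\text{and}\quad n\geq7 .
\end{equation}
Let $\hgt(\bigwedge^N\CC^n)$ be the largest height of one of its facets, as
defined in Section~\ref{sec:def}.

\begin{theo}\label{th:pauli}
Assume \eqref{eq:fermi}.
\begin{enumerate}
\item We have $\hgt(\bigwedge^N\CC^n)\leq 2^{C\sqrt n}$, where $C$ depends
neither on $N$ nor on $n$.
\item If $N\geq5$ and $n\geq N+1+\binom N2$, then
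$\hgt(\bigwedge^N\CC^n)\geq 2^{N/2-2}$.
\end{enumerate}
In particular, $\max_N\hgt(\bigwedge^N\CC^n)=\exp(\Theta(\sqrt n))$.
\end{theo}

Let us explain the exponent $\sqrt n$. A facet is determined by the equations
$x_i+y_j+z_k=0$ that its coefficients satisfy. The exponential bounds use only
this fact. But a facet also provides bases in which a general tensor vanishes
wherever $x_i+y_j+z_k<0$. A count of parameters, similar to the one that bounds
the generic subrank (see \cite{DMZ}), forbids a cube of zeros of side larger
than $\sqrt{3n}$. Hence every equation contains one of $O(\sqrt n)$
distinguished unknowns, and the rest of the system is the incidence matrix of a
graph. A finer count, using boxes of all shapes, bounds how often each
distinguished unknown is needed and gives the sharp order.

\medskip
Section~\ref{sec:cones} collects the facts on moment cones that we need.
Section~\ref{sec:sparse} bounds the solutions of a class of sparse linear
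systems. Sections~\ref{sec:kron} to~\ref{sec:pauli} prove the three theorems,
and Section~\ref{sec:more} treats tensors with more than three factors.

\section{Moment cones}\label{sec:cones}

\subsection{Definitions}\label{sec:def}

In this section, either $V=\CC^{n_1}\otimes\cdots\otimes\CC^{n_p}$ and
$G=\prod_i\GL_{n_i}$, or $V=\bigwedge^N\CC^n$ and $G=\GL_n$. Let $\Wt(V)$ be
the set of weights of the diagonal torus in $V$. They all have multiplicity
one. They generate a lattice $\Lambda$, which contains the roots of $G$. For
three factors we write the weights as $\omega_{ijk}$, so that the form
\eqref{eq:phi} satisfies $\varphi(\omega_{ijk})=x_i+y_j+z_k$. We identify the
weights of $\bigwedge^N\CC^n$ with the $N$-element subsets of
$\{1,\dots,n\}$.

The \emph{moment cone} $\Delta(V)\subset\Lambda\otimes\QQ$ is generated by the
highest weights of the symmetric algebra of $V$. By Schur--Weyl duality,
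$\Delta(\CC^a\otimes\CC^b\otimes\CC^c)=K(a,b,c)$. By a theorem of Mumford
\cite{Ne}, $\Delta(V)$ is also the set of rational dominant points in the image
of the moment map. In other words, it is the set of rational ordered spectra of
the one-body marginals of the vectors of $V$.

We say that $V$ is \emph{full} if $\Delta(V)$ spans $\Lambda\otimes\QQ$. In
this case, each facet is defined by a unique linear form $\varphi$ that is
nonnegative on $\Delta(V)$ and satisfies $\varphi(\Lambda)=\ZZ$. The
\emph{height} of the facet is $\max_{\omega\in\Wt(V)}|\varphi(\omega)|$, and
$\hgt(V)$ is the largest height of a facet. A facet contained in a wall of the
dominant chamber has height one. The other facets are called \emph{regular}.

A subset of $\Wt(V)$ is \emph{free} if no two of its elements differ by a root.
A vector with free support has diagonal marginals. This gives the following
standard lemma (see \cite[Lemma~7.1]{Sj} and \cite{Fr}).

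\begin{lemma}\label{lem:free}
Let $\lambda$ be a nonnegative rational combination of the elements of a free
set. Then the dominant conjugate of $\lambda$ belongs to $\Delta(V)$.
\end{lemma}

\subsection{Changing the format}

Let $V'\subset V$ be obtained by decreasing the integers $n_i$, or the integer
$n$. Then $\Wt(V')\subset\Wt(V)$. If $\Lambda'$ is the lattice of $V'$, we have
\begin{equation}\label{eq:section}
\Delta(V')=\Delta(V)\cap(\Lambda'\otimes\QQ).
\end{equation}

\begin{lemma}\label{lem:mono}
If $V$ and $V'$ are full, then $\hgt(V')\leq\hgt(V)$.
\end{lemma}

\begin{proof}
Let $\varphi'$ define a facet of $\Delta(V')$. By \eqref{eq:section}, the form
$\varphi$ of some facet of $\Delta(V)$ restricts to $t\varphi'$ with $t>0$.
Since $\varphi'(\Lambda')=\ZZ$, the number $t$ is an integer. Hence
$|\varphi'|\leq|\varphi|$ on $\Wt(V')$.
\end{proof}

The next lemma is known (see \cite{VW,AK}). We include a short proof.

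\begin{lemma}\label{lem:full}
The following representations are full: $\CC^a\otimes\CC^b\otimes\CC^c$ under
\eqref{eq:format}; $(\CC^n)^{\otimes p}$ for $n\geq2$ and $p\geq3$; and
$\bigwedge^N\CC^n$ under \eqref{eq:fermi}.
\end{lemma}

\begin{proof}
For $(\CC^2)^{\otimes3}$, the weights
$\omega_{111},\omega_{122},\omega_{212},\omega_{221}$ form a free set and a
basis of $\Lambda\otimes\QQ$. For $\bigwedge^3\CC^7$, so do the seven lines of
the Fano plane. By Lemma~\ref{lem:free}, these two representations are full.

Increase one dimension by one. By \eqref{eq:section}, fullness is preserved
provided that the corresponding marginal is invertible for some vector. For
tensors, this holds when the new dimension is at most the product of the
others. We can thus go from $(2,2,2)$ to $(a,b,c)$, by always increasing a
smallest dimension among those that have not reached their target. We can also
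go from $(n,n,n,1,\dots,1)$ to $(n,\dots,n)$.

For $\bigwedge^N\CC^n$ with $3\leq N\leq n-2$, cover $\{1,\dots,n\}$ by
intervals of length $N$, each shifted from the previous one by $2$ or $3$. They
form a free set, and give a vector with invertible marginal. So we may increase
$n$. It remains to observe that $\bigwedge^N\CC^{N+3}$ is full together with
$\bigwedge^3\CC^{N+3}$, by duality.
\end{proof}

\subsection{Inequalities and facets}

Let $\varphi$ be a linear form on $\Lambda\otimes\QQ$. A weight $\omega$ is
called \emph{null} if $\varphi(\omega)=0$, and \emph{negative} if
$\varphi(\omega)<0$. Let $U^-\subset G$ be the group of lower unitriangular
matrices and $\mathfrak u^-$ its Lie algebra. A subscript such as $\varphi<0$
denotes the sum of the corresponding weight spaces. Consider the condition
\begin{equation}\label{eq:iso}
\text{for some }v\in V_{\varphi=0},\text{ the map }
\mathfrak u^-_{\varphi<0}\longrightarrow V_{\varphi<0},\ \xi\longmapsto\xi v,
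\text{ is bijective.}
\end{equation}
We use Ressayre's theorem \cite{Re} in the form given by Vergne and Walter
\cite[Theorem~1.1]{VW}.

\begin{theo}[see \cite{Re,VW}]\label{th:RVW}
Assume that $V$ is full and that $\varphi$ defines a regular facet of
$\Delta(V)$. Then the null weights span the kernel of $\varphi$, and
\eqref{eq:iso} holds.
\end{theo}

\begin{lemma}\label{lem:match}
Assume that $\varphi$ satisfies \eqref{eq:iso}.
\begin{enumerate}
\item The form $\varphi$ is nonnegative on $\Delta(V)$.
\item There is an injection $\omega\mapsto\theta(\omega)$ from the negative
weights to the roots of $\mathfrak u^-$ such that $\omega-\theta(\omega)$ is
always a null weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The action map $U^-\times V_{\varphi\geq0}\to V$ has surjective differential at
$(1,v)$, so it is dominant. A highest weight $\lambda$ of the symmetric algebra
gives a nonzero $U^-$-invariant polynomial on $V$ of weight $-\lambda$. This
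polynomial cannot vanish on $V_{\varphi\geq0}$. Hence $\lambda$ is a sum of
weights on which $\varphi\geq0$.

The $(\omega,\theta)$ entry of the matrix of the map \eqref{eq:iso} is zero
unless $\omega-\theta$ is a null weight. Any nonzero term in the expansion of
its determinant gives the required injection.
\end{proof}

\section{Small solutions of sparse systems}\label{sec:sparse}

\subsection{The statement}

Fix positive integers $\nu$, $w$, $\ell$ and $D$ with $\ell^2\leq D$. Consider
a finite homogeneous linear system with integer coefficients. Assume that each
unknown has a \emph{level}, which is a positive integer, and that there are at
most $\nu$ unknowns of each level. An unknown is \emph{low} if its level is at
most $\ell$, and \emph{high} otherwise. An unknown whose coefficient in an
equation is $\pm t$ is said to occur $t$ times in it.

\begin{prop}\label{prop:sparse}
Assume that every equation satisfies the following conditions.
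\begin{enumerate}
\item[(a)] It has at most two occurrences of high unknowns.
\item[(b)] The sum of the levels over all occurrences of low unknowns is at
most $w\ell$.
\item[(c)] If it has two occurrences of high unknowns and contains a low
unknown of level $k$, then one of its high unknowns has level at most $D/k$.
\end{enumerate}
If the system has a solution in which some low unknown is nonzero, then it has
a nonzero integral solution whose entries have absolute value at most $2B$,
where
$$
B=\Big(\frac{342\,wD}{\ell^2}\Big)^{\nu\ell}.
$$
\end{prop}

The point is that $B$ does not depend on the number of high unknowns.

\subsection{Proof of Proposition~\ref{prop:sparse}}

\noindent{\bf Doubling the high unknowns.}
Replace each high unknown $u$ by two unknowns $u^+$ and $u^-$ of the same
level. Replace each equation by two equations with the same low part, whose
high parts are as follows:
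$$
\begin{array}{|c|c|c|}
\hline
\text{old high part}&\text{first equation}&\text{second equation}\\
\hline
0&0&0\\
\pm u&\pm u^+&\pm u^-\\
\pm(u+v)&\pm(u^++v^-)&\pm(u^-+v^+)\\
u-v&u^+-v^+&u^--v^-\\
\hline
\end{array}
$$
In the third case $u=v$ is allowed. Let $M$ be the matrix of the new system.
After a change of sign of the columns $u^-$, the high part of each row has at
most one entry $1$, at most one entry $-1$, and zeros elsewhere. The high
columns of $M$ therefore form a totally unimodular matrix.

An old solution gives a new one by setting $u^+=u^-=u$. Conversely, a new
solution gives an old one by doubling its low entries and setting
$u=u^++u^-$. The kernel of $M$ is spanned by its nonzero vectors of minimal
support, so one of them has a nonzero low entry. By Cramer's rule, this vector
can be scaled so that its nonzero entries are minors of $M$, up to sign. (The
empty minor is $1$.) It is thus enough to prove that all the minors of $M$ have
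absolute value at most $B$.

\medskip\noindent{\bf Counting rows.}
Let $Q$ be an invertible square submatrix of $M$. If a high column of $Q$ has
only one nonzero entry, we delete its row and its column, which does not change
$|\det Q|$. So we may assume that each high column has at least two nonzero
entries.

Suppose that $Q$ has $q$ high columns and $h\leq\nu\ell$ low columns. It has
$q+h$ rows, so its number of nonzero high entries lies between $2q$ and
$2q+2h$. Consequently:
\begin{itemize}
\item at most $2h$ rows of $Q$ have fewer than two nonzero high entries;
\item any $t$ high columns of $Q$ contain at most $2t+2h$ nonzero entries.
\end{itemize}

For a row $\rho$ of $Q$, let $\kappa(\rho)$ be the largest level of a low
column in which $\rho$ is nonzero, or $0$ if there is none. Fix
$1\leq k\leq\ell$ and let $R_k$ be the number of rows with
$\kappa(\rho)\geq k$. By (c), such a row either has fewer than two nonzero high
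entries, or is nonzero in a high column of level at most $D/k$. There are at
most $2\nu D/k$ such columns. Since $h\leq\nu\ell\leq\nu D/k$, we get
$$
R_k\leq 2h+\frac{4\nu D}k+2h\leq\frac{8\nu D}k .
$$
It follows that
\begin{equation}\label{eq:kappa}
\sum_\rho\kappa(\rho)^2=\sum_{k=1}^\ell(2k-1)R_k\leq16\,\nu D\ell .
\end{equation}

\medskip\noindent{\bf Bounding the determinant.}
For a low column $u$ of $Q$, let $k_u$ be its level and $n_u$ the sum of the
absolute values of its entries. This column is a sum of $n_u$ signed standard
basis vectors. Multilinearity and total unimodularity give
$$|\det Q|\leq\prod_u n_u .$$
By (b) and \eqref{eq:kappa},
$$
\sum_u n_uk_u^3\leq w\ell\sum_\rho\kappa(\rho)^2\leq16\,\nu wD\ell^2 .
$$
Add dummy indices $u$ with $n_u=1$, until each level $1,\dots,\ell$ is
represented exactly $\nu$ times. The sum increases by at most
$\nu\ell^4\leq\nu wD\ell^2$. The inequality of arithmetic and geometric means
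now gives
$$
(\ell!)^{3\nu}\prod_u n_u=\prod_u n_uk_u^3\leq(17\,wD\ell)^{\nu\ell}.
$$
Since $\ell!\geq(\ell/e)^\ell$ and $17e^3<342$, we obtain $|\det Q|\leq B$.
\qed

\section{Proof of Theorem~\ref{th:kron}}\label{sec:kron}

\subsection{The upper bound}\label{sec:upper}

Let $\varphi$, written as in \eqref{eq:phi}, define a regular facet. Let
$X_1<X_2<\cdots$ be the distinct values taken by the $x_i$, and define
$Y_1<Y_2<\cdots$ and $Z_1<Z_2<\cdots$ in the same way. By moving constants into
the $z_k$, we may assume that $X_1=Y_1=0$.

\begin{lemma}\label{lem:box}
If $X_{k_1}+Y_{k_2}+Z_{k_3}=0$, then the product of the two smallest of
$k_1,k_2,k_3$ is at most $3c$.
\end{lemma}

\begin{proof}
Choose a set $I_1$ of $k_1$ indices on which $x$ takes the values
$X_1,\dots,X_{k_1}$. Choose $I_2$ for $y$ and $I_3$ for $z$ similarly. All the
weights $\omega_{ijk}$ with $(i,j,k)\in I_1\times I_2\times I_3$ are negative,
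except one.

Apply Theorem~\ref{th:RVW} and Lemma~\ref{lem:match}. Since
$\omega_{ijk}-\theta(\omega_{ijk})$ is a weight, the root
$\theta(\omega_{ijk})$ has the form $\varepsilon_i-\varepsilon_{i'}$ in the
first factor, $\varepsilon_j-\varepsilon_{j'}$ in the second, or
$\varepsilon_k-\varepsilon_{k'}$ in the third. As $\theta$ is injective,
$$
k_1k_2k_3-1\leq(k_1+k_2+k_3)(c-1).
$$
Hence $k_1k_2k_3\leq 3c\max(k_1,k_2,k_3)$.
\end{proof}

Introduce unknowns $X'_k$, $Y'_k$ and $Z'_k$ of level $k$, one for each of the
values above, except that $X'_1$ and $Y'_1$ stand for $0$. Consider the system
\begin{equation}\label{eq:system}
X'_{k_1}+Y'_{k_2}+Z'_{k_3}=0\qquad\text{whenever}\qquad
X_{k_1}+Y_{k_2}+Z_{k_3}=0 .
\end{equation}
Substituting a solution for the coefficients of $\varphi$ gives a linear form
$\varphi'$ that vanishes on all the null weights. By Theorem~\ref{th:RVW}, it
is proportional to $\varphi$. If the solution is nonzero and integral, then
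$\varphi'$ is nonzero and integral on $\Lambda$. It is then a nonzero integer
multiple of $\varphi$.

Set $\nu=w=3$, $D=3c$ and $\ell=\min(a,\lfloor\sqrt{3c}\rfloor)\geq2$. In each
equation we have $\min(k_1,k_2,k_3)\leq\ell$, by Lemma~\ref{lem:box} and
because $k_1\leq a$. This gives condition (a) of
Proposition~\ref{prop:sparse}. Condition (b) is clear, and (c) is
Lemma~\ref{lem:box}. The solution given by $\varphi$ has a nonzero low entry.
Indeed, otherwise none of $X_2$, $Y_2$, $Z_2$ would exist and $Z_1$ would be
zero, so that $\varphi=0$. The proposition gives
$$
\hgt(a,b,c)\leq 6\Big(\frac{3078\,c}{\ell^2}\Big)^{3\ell}.
$$
Finally $2\leq m\leq\ell\leq3m$ and $2c/m^2\geq2$. Hence
$3078c/\ell^2\leq(2c/m^2)^{12}$ and $6\leq(2c/m^2)^{2m}$, and the upper bound
follows.

\subsection{A family of facets}\label{sec:family}

We use the basic inequalities of Klyachko \cite{Kl}. The facets of this type
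were described by Manivel \cite{Ma} in terms of relaxations of additive
tableaux. What we need is two small sets of integers, with large elements,
that are determined by the coincidences among their sums. Rigid systems of this
kind have been studied in measurement theory \cite{FiRo}. We give a direct
proof for our example.

Fix integers $q\geq2$ and $d\geq1$, and set
$$
X=\{0,1,q,\dots,q^{d-1}\},\qquad
Y=\{0\}\cup\{rq^i\,:\,1\leq r\leq q,\ 0\leq i<d\}.
$$
These sets have $a'=d+1$ and $b'=(q-1)d+2$ elements. List them as
$x_1>\dots>x_{a'}$ and $y_1>\dots>y_{b'}$. Set $c'=a'b'$, and let
$z_1\geq\dots\geq z_{c'}$ be the sums $x_i+y_j$, repeated with their
multiplicities.

\begin{prop}\label{prop:facet}
The form
\begin{equation}\label{eq:basic}
\varphi=\sum_t z_t\gamma_t-\sum_i x_i\alpha_i-\sum_j y_j\beta_j
\end{equation}
defines a facet of $K(a',b',c')$ of height $q^d+q^{d-1}$.
\end{prop}

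For example, $q=d=2$ gives the following facet of $K(3,4,12)$:
\begin{multline*}
2\alpha_1+\alpha_2+4\beta_1+2\beta_2+\beta_3\leq
6\gamma_1+5\gamma_2+4(\gamma_3+\gamma_4)\\
+3(\gamma_5+\gamma_6)+2(\gamma_7+\gamma_8+\gamma_9)+\gamma_{10}+\gamma_{11}.
\end{multline*}

\begin{proof}
If $g_{\alpha\beta\gamma}\neq0$, then $\alpha$ and $\beta$ are the row and
column sums of a weight $(p_{ij})$ of the $\GL_{c'}$-module
$S^\gamma(\CC^{a'}\otimes\CC^{b'})$. This weight is in the convex hull of the
permutations of $\gamma$. Hence
$\sum(x_i+y_j)p_{ij}\leq\sum z_t\gamma_t$, that is $\varphi\geq0$.

Call a numbering $t\mapsto(i_t,j_t)$ of the $c'$ pairs \emph{admissible} if
$x_{i_t}+y_{j_t}=z_t$ for all $t$. For such a numbering, the weights
$\omega_{i_tj_tt}$ are null and form a free set. Let $\gamma$ be a partition
with at most $c'$ parts. The array with entry $\gamma_t$ in position
$(i_t,j_t)$ is weakly decreasing along rows and columns. So the point
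\begin{equation}\label{eq:point}
\sum_t\gamma_t\,\omega_{i_tj_tt}
\end{equation}
is dominant. By Lemma~\ref{lem:free}, it lies in the face $\varphi=0$ of the
cone.

Let $\varphi'$ be a linear form vanishing on this face. Write it as in
\eqref{eq:basic}, with coefficients $x'$, $y'$, $z'$. By varying $\gamma$ and
the numbering, we see that $x'_i+y'_j=z'_t$ whenever $x_i+y_j=z_t$. Regard $x'$
and $y'$ as functions on $X$ and $Y$. We may assume that $x'(0)=y'(0)=0$. For
$0\leq i<d$ and $1\leq r<q$, we then have
$$
x'(q^i)=y'(q^i)\quad\text{and}\quad y'((r+1)q^i)=x'(q^i)+y'(rq^i).
$$
By induction, both $x'$ and $y'$ are multiplication by $y'(1)$. Thus $\varphi'$
is proportional to $\varphi$, and the face is a facet.

The values of $\varphi$ on the weights are the differences $z_t-z_{t'}$. One
of them is $1$, and the largest is $q^d+q^{d-1}$.
\end{proof}

\subsection{The lower bound}

Set $L=\lfloor c/m\rfloor$ if $m=a$, and $L=m$ otherwise. From
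\eqref{eq:format} and $c\geq9$, we get
$$
\max(3,m)\leq L\leq b\quad\text{and}\quad c/3\leq mL\leq c .
$$
Take $d=\max(1,m-2)$ and $q=1+\lfloor(L-2)/d\rfloor$. Then $a'\leq m\leq a$,
$b'\leq L\leq b$ and $c'\leq c$. Moreover $d\geq m/3$, $q\geq2$ and
$q\geq L/m\geq c/(3m^2)$, so that $q^4\geq 2c/m^2$.
Proposition~\ref{prop:facet} and Lemma~\ref{lem:mono} give
$$
\hgt(a,b,c)\geq q^d\geq(2c/m^2)^{m/12}.
$$
If $a=b=c=n$, then $m=\lfloor\sqrt n\rfloor$ and $2\leq2c/m^2\leq4$. This gives
the last assertion of the theorem. \qed

\section{Proof of Theorem~\ref{th:gap}}\label{sec:gap}

Let $\lambda\notin K(n,n,n)$ be a triple of partitions of $s$. The form
$\varphi$ of some facet satisfies $\varphi(\lambda)\leq-1$. Let
$\mu\in P(n,n,n)$. Each of the three components of $\mu-\lambda/s$ has sum
zero. Each of the three families of coefficients of $\varphi$ lies in an
interval of length $2\hgt(n,n,n)$. Hence
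$$
1/s\leq\varphi(\mu-\lambda/s)\leq\hgt(n,n,n)\,\|\mu-\lambda/s\|_1 ,
$$
and the first assertion follows from Theorem~\ref{th:kron}.

\medskip
For the second assertion, use Section~\ref{sec:family} with $q=2$ and
$d=\lfloor\sqrt n\rfloor-2$. Then $c'=(d+1)(d+2)<n$. Take
$\gamma_t=4(c'+1-t)$, a partition of $s=2c'(c'+1)\leq2n^2$. Index the rows of
$\alpha$ by $X$ and those of $\beta$ by $Y$. Let $u_x$ and $v_y$ be the
corresponding basis vectors, and set $[x,y]=u_x+v_y$.

Choose an admissible numbering. Reversing it within each class of pairs with a
given sum gives a second admissible numbering. Let $\lambda^0$ be the midpoint
of the two corresponding points \eqref{eq:point}. In $\lambda^0$, each pair
receives the mean of the $\gamma_t$ over its class. So $\lambda^0$ is integral
and does not depend on the numbering chosen. Consecutive parts of its second
partition differ by at least $4$, and the last part is at least $4$. Therefore
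$$
\lambda=\lambda^0+v_1-v_0
$$
is a triple of partitions of $s$. The form \eqref{eq:basic} takes the value
$-1$ on it. By \eqref{eq:section}, $\lambda\notin K(n,n,n)$.

Suppose that two distinct pairs satisfy $x+y=x'+y'$. Choose the numbering so
that $(x',y')$ comes just before $(x,y)$. Exchange these two pairs in the first
numbering, and leave the second numbering unchanged. The new midpoint shows
that
\begin{equation}\label{eq:move}
\lambda^0+2([x,y]-[x',y'])\in K(a',b',c').
\end{equation}
Now set $\lambda'=\lambda-2^{-d}(v_{2^d}-v_0)$. A telescoping sum gives
$$
\lambda'=\lambda^0+\sum_{i=0}^{d-1}2^{-i-1}
\Big(\big([0,2^i]-[2^i,0]\big)+\big([2^i,2^i]-[0,2^{i+1}]\big)\Big).
$$
This expresses $\lambda'$ as a convex combination of $\lambda^0$ and of $2d$
points of the form \eqref{eq:move}, since the latter have total weight
$\sum_i2\cdot2^{-i-2}<1$. Hence $\lambda'/s\in P(n,n,n)$. Finally
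$\|\lambda-\lambda'\|_1=2^{1-d}\leq2^{4-\sqrt n}$. \qed

\section{Proof of Theorem~\ref{th:pauli}}\label{sec:pauli}

\subsection{The upper bound}

We may assume that $n$ is larger than a fixed constant. Let $\varphi$ define a
regular facet, and write $\varphi(S)=\sum_{i\in S}h_i$. By
Theorem~\ref{th:RVW} and Lemma~\ref{lem:match}, we can assign to each negative
weight $S$ a pair $\{i,j\}$, with $i\in S$ and $j\notin S$, such that
$(S\setminus\{i\})\cup\{j\}$ is null. Distinct negative weights receive
distinct pairs. In particular,
\begin{equation}\label{eq:few}
\text{there are at most }n^2/2\text{ negative weights.}
\end{equation}
From now on we use only this assignment and the fact that the null weights span
the kernel of $\varphi$. So we may renumber the indices in such a way that
$h_1\leq\dots\leq h_n$.

Call $S_0=\{1,\dots,N\}$ and its complement the two \emph{sides}. Encode a
weight $S$ by its symmetric difference $E$ with $S_0$. The sets $E$ obtained
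are the \emph{balanced} ones, that is, those with equally many elements on each
side. Consider the integers $e_i=|h_i-h_N|$ and $T=-\varphi(S_0)$. Then
\begin{equation}\label{eq:excit}
\varphi(S)=\sum_{i\in E}e_i-T .
\end{equation}
We say that $i$ has \emph{level} $k$ if $e_i$ is the $k$th smallest of the
distinct positive values of $e$ on the side of $i$. The indices with $e_i=0$
have no level.

\begin{lemma}\label{lem:fermi}
Set $D=70000\,n$. For $n$ large, every set $E$ encoding a null weight has the
following properties.
\begin{enumerate}
\item At most $4\log_2n$ elements of $E$ have a level.
\item At most $8$ elements of $E$ have level at least $n^{1/4}$.
\item If three distinct elements of $E$ have levels $k_1\leq k_2\leq k_3$, then
$k_1k_2\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $E$ into $r$ balanced pairs. If one of them contains an element with a
level, then every union of the other pairs encodes a negative weight. By
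\eqref{eq:few}, $2^{r-1}\leq n^2/2$. This proves the first assertion.

For the other two, we construct large families of negative weights. Let
$i_1,\dots,i_q\in E$ be distinct elements, of levels
$4q+2\leq k_1\leq\dots\leq k_q$. Choose a balanced subset $E'\subset E$ that
contains them and has at most $2q$ elements. We claim that there are pairwise
disjoint sets $A_1,\dots,A_q$, disjoint from $E'$, such that
\begin{itemize}
\item $A_t$ lies on the side of $i_t$ and has $2\lfloor k_t/(4q)\rfloor$
elements;
\item the values of $e$ on $A_t$ are distinct and smaller than $e_{i_t}$.
\end{itemize}
Choose them successively. At step $t$ there are $k_t-1$ smaller positive
values. The set $E'$ uses at most $2q\leq k_t/2-1$ of them, and the earlier sets
use at most $(q-1)k_t/(2q)$. At least $k_t/(2q)$ values remain, which proves
the claim.

Replacing each $i_t$ in $E'$ by an element of $A_t$ gives $\prod_t|A_t|$
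distinct negative weights. If $q=9$ and $k_1\geq n^{1/4}$, this contradicts
\eqref{eq:few} for large $n$. This proves the second assertion.

The third assertion is clear if $k_1<14$, since $k_2\leq n$. Otherwise, use the
construction with $q=3$. Split $A_t$ into halves $A_t^-$ and $A_t^+$, the values
of $e$ being smaller on $A_t^-$. Let $F^\pm$ be the family of negative weights
obtained from $A_1^\pm\times A_2^\pm\times A_3^\pm$. The two families have the
same cardinality
$$f\geq k_1k_2k_3/24^3 .$$
Set
$$
A=E'\cup A_1\cup A_2\cup A_3,\qquad J=\{i\,:\,N-2k_3<i\leq N+2k_3\}.
$$
Then $|A|\leq6+k_3/2\leq k_3$ and $|A\cup J|\leq5k_3$. We distinguish two cases.

Suppose that the pair assigned to each element of $F^+$ meets $A\cup J$. Then
$f\leq5k_3n$, and so $k_1k_2\leq5\cdot24^3n\leq D$.

Suppose instead that some $S\in F^+$ is assigned a pair $\{i,j\}$ disjoint from
$A\cup J$, with $i\in S$ and $j\notin S$. Since $S$ agrees with $S_0$ outside
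$A$, we have $i\leq N-2k_3$ and $j>N+2k_3$. Take any $S'\in F^-$ and any
$i'\leq N<j'$ in $J\setminus A$. There are at least $k_3$ choices for each of
$i'$ and $j'$. We have $e_{i'}\leq e_i$, $e_{j'}\leq e_j$ and
$\varphi(S')<\varphi(S)$. Hence $(S'\setminus\{i'\})\cup\{j'\}$ is negative.
These weights are distinct, so $fk_3^2\leq n^2$ by \eqref{eq:few}. It follows
that $(k_1k_2)^2\leq k_1k_2k_3^3\leq24^3n^2$, and again $k_1k_2\leq D$.
\end{proof}

We now argue as in Section~\ref{sec:upper}. For each side and each positive
value of $e$ on that side, introduce an unknown of the corresponding level.
Introduce one more unknown, of level $1$, for $T$. Through \eqref{eq:excit},
each null weight gives an equation.

Substituting a solution in \eqref{eq:excit} gives a linear form $\varphi'$ that
vanishes on the null weights. The form determines the solution, because
$e_N=0$: evaluate it on $E=\emptyset$, then on the sets $\{N,j\}$ with $j>N$,
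then on the sets $\{i,n\}$ with $i\leq N$. So a nonzero integral solution gives
a nonzero integer multiple of $\varphi$. Since $\varphi\neq0$, its own solution
has a nonzero entry of level $1$.

Apply Proposition~\ref{prop:sparse} with $\nu=3$, $w=9$ and
$\ell=\lfloor\sqrt D\rfloor$. Conditions (a) and (c) follow from the third
assertion of Lemma~\ref{lem:fermi}. (For the unknown attached to $T$, condition
(c) holds because all levels are at most $n$.) By the first two assertions, the
sum in (b) is at most $8\ell+4n^{1/4}\log_2n+1$, which is at most $9\ell$ for
large $n$. As $D\leq2\ell^2$, the height of the facet is at most
$$
2(n+1)\,(342\cdot18)^{3\ell}=2^{O(\sqrt n)}.
$$

\subsection{The lower bound}

Set $M=\binom N2$. By Lemma~\ref{lem:mono}, we may assume that $n=N+1+M$.
Define $x_1<\dots<x_N$ by
$$
(x_1,\dots,x_5)=(0,1,2,3,4),\qquad x_i=x_{i-1}+x_{i-2}\quad(i\geq6).
$$
Then $x_N\geq2^{N/2-1}$. This sequence satisfies
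\begin{equation}\label{eq:ties}
\begin{gathered}
x_1+x_4=x_2+x_3,\qquad x_1+x_5=x_2+x_4,\qquad x_2+x_5=x_3+x_4,\\
x_1+x_i=x_{i-1}+x_{i-2}\quad(i\geq6).
\end{gathered}
\end{equation}
The first three relations imply $x_3-x_1=2(x_2-x_1)$. It follows that every
solution of \eqref{eq:ties} has the form $(u+vx_i)_i$ for some constants $u$
and $v$.

Number the two-element subsets of $S_0=\{1,\dots,N\}$ as $\pi_1,\dots,\pi_M$,
in such a way that $z_t=\sum_{i\in\pi_t}x_i$ is weakly decreasing. Fix an
integer $R>\sum_ix_i$, and set
$$
h_i=x_i\quad(i\leq N),\qquad h_{N+1}=-R,\qquad
h_{N+1+t}=z_t+R\quad(1\leq t\leq M).
$$
Let $\varphi$ be the linear form such that
$\varphi(S)=\sum_{i\in S}h_i-\sum_{i\in S_0}h_i$ for every weight $S$. Set
$$
S_{r,t}=(S_0\setminus\pi_r)\cup\{N+1,\,N+1+t\},
$$
so that $\varphi(S_{r,t})=z_t-z_r$.

\medskip\noindent{\bf The inequality $\varphi\geq0$ holds.}
By the choice of $R$, the negative weights are the sets
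$(S_0\setminus\{i\})\cup\{N+1\}$ and the $S_{r,t}$ with $z_t<z_r$. A basis of
$\mathfrak u^-_{\varphi<0}$ consists of the elementary matrices $E_{N+1,i}$
with $i\leq N$ and $E_{N+1+t,N+1+r}$ with $z_t<z_r$.

Take the sum of the basis vectors of weights $S_0,S_{1,1},\dots,S_{M,M}$. Up to
sign, $E_{N+1,i}$ sends it to the basis vector of weight
$(S_0\setminus\{i\})\cup\{N+1\}$, and $E_{N+1+t,N+1+r}$ sends it to the basis
vector of weight $S_{r,t}$. So \eqref{eq:iso} holds. By Lemma~\ref{lem:match},
$\varphi$ is nonnegative on the cone, and it defines a face $\mathcal F$.

\medskip\noindent{\bf The facets containing $\mathcal F$.}
The set $\{S_0,S_{1,1},\dots,S_{M,M}\}$ is free. Consider the combination of
these weights with rational coefficients $p_0,p_1,\dots,p_M$, where
$$
p_1\geq\dots\geq p_M\geq0\quad\text{and}\quad p_0\geq P:=p_1+\dots+p_M .
$$
For $i\leq N$, its $i$th coordinate is $p_0+P-\sum_{\pi_t\ni i}p_t$. This is at
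least $p_0$. It is weakly decreasing in $i$, because $\{i+1,j\}$ is numbered
before $\{i,j\}$ for $j\neq i,i+1$. The remaining coordinates are
$P,p_1,\dots,p_M$. So the combination is dominant, and it lies in $\mathcal F$
by Lemma~\ref{lem:free}. Varying the $p_t$ and the numbering of the pairs, we
see that the span of $\mathcal F$ contains $S_{r,t}$ whenever $z_r=z_t$.

Let $\varphi'(S)=\sum_{i\in S}h'_i$ define a facet containing $\mathcal F$.
If $z_r=z_t$, then $\varphi'(S_{r,t})=\varphi'(S_{t,t})=0$, so $h'$ has the same
sum on $\pi_r$ and on $\pi_t$. Thus $(h'_1,\dots,h'_N)$ satisfies
\eqref{eq:ties}, and $h'_i=u+vx_i$ for $i\leq N$.

The form $\varphi$ is a nonnegative combination of such forms $\varphi'$, so
one of them has $v\neq0$. Each difference $h'_i-h'_j$ is a difference of two
values of $\varphi'$ on weights. Hence $v=h'_2-h'_1$ is an integer, and the
height of this facet is at least
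$$
\tfrac12|h'_N-h'_1|\geq\tfrac12x_N\geq2^{N/2-2}.
$$
This proves the second assertion of the theorem. The last one follows by taking
$N=\lfloor\sqrt n\rfloor$. \qed

\section{More than three partitions}\label{sec:more}

The order of growth is the same for pure states of any fixed number of parties.

\begin{prop}
For every fixed $p\geq3$, we have
$\hgt((\CC^n)^{\otimes p})=\exp(\Theta(\sqrt n))$.
\end{prop}

\begin{proof}
The lower bound follows from Theorem~\ref{th:kron} and Lemmas~\ref{lem:mono}
and~\ref{lem:full}. For the upper bound, form the system \eqref{eq:system} with
$p$ families of unknowns, the smallest value being normalized to $0$ in all the
families but one. Let $k_1\geq\dots\geq k_p$ be the $p$ levels attached to an
equation. The proof of Lemma~\ref{lem:box} gives
$$k_1\cdots k_p-1\leq(k_1+\dots+k_p)(n-1),$$
and so $k_2k_3\leq pn$. Proposition~\ref{prop:sparse} therefore applies with
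$\nu=w=p$, $D=pn$ and $\ell=\lfloor\sqrt{pn}\rfloor$. Since $D\leq4\ell^2$, it
bounds the height by $2p\,(1368\,p)^{p\sqrt{pn}}$.
\end{proof}

\begin{thebibliography}{BFGOWW}

\bibitem[AK]{AK} M.~Altunbulak and A.~Klyachko, \emph{The Pauli principle
revisited}, Comm. Math. Phys. \textbf{282} (2008), 287--322.

\bibitem[BDR]{BDR} M.~Bulois, R.~Denis and N.~Ressayre, \emph{An algorithm to
compute the Kronecker cone and other moment cones}, arXiv:2505.08812.

\bibitem[BCMW]{BCMW} P.~B\"urgisser, M.~Christandl, K.~D.~Mulmuley and
M.~Walter, \emph{Membership in moment polytopes is in NP and coNP}, SIAM J.
Comput. \textbf{46} (2017), 972--991.

\bibitem[BFGOWW]{BFGOWW} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira,
M.~Walter and A.~Wigderson, \emph{Efficient algorithms for tensor scaling,
quantum marginals and moment polytopes}, FOCS 2018, arXiv:1804.04739.

\bibitem[DMZ]{DMZ} H.~Derksen, V.~Makam and J.~Zuiddam, \emph{Subrank and
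optimal reduction of scalar multiplications to generic tensors}, Computational
Complexity Conference, 2022.

\bibitem[FiRo]{FiRo} P.~C.~Fishburn and F.~S.~Roberts, \emph{Unique finite
conjoint measurement}, Math. Social Sci. \textbf{16} (1988), 107--143.

\bibitem[FrRe]{FrRe} C.~Franks and P.~Reichenbach, \emph{Barriers for recent
methods in geodesic optimization}, Computational Complexity Conference, 2021.

\bibitem[Fr]{Fr} M.~Franz, \emph{Moment polytopes of projective $G$-varieties
and tensor products of symmetric group representations}, J. Lie Theory
\textbf{12} (2002), 539--549.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Eigenvalues, invariant factors, highest
weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000),
209--249.

\bibitem[Kl]{Kl} A.~Klyachko, \emph{Quantum marginal problem and
representations of the symmetric group}, arXiv:quant-ph/0409113.

\bibitem[Ma]{Ma} L.~Manivel, \emph{On the asymptotics of Kronecker
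coefficients}, J. Algebraic Combin. \textbf{42} (2015), 999--1025.

\bibitem[Ne]{Ne} L.~Ness, \emph{A stratification of the null cone via the
moment map}, with an appendix by D.~Mumford, Amer. J. Math. \textbf{106}
(1984), 1281--1329.

\bibitem[Re]{Re} N.~Ressayre, \emph{Geometric invariant theory and the
generalized eigenvalue problem}, Invent. Math. \textbf{180} (2010), 389--441.

\bibitem[Sj]{Sj} R.~Sjamaar, \emph{Convexity properties of the moment mapping
re-examined}, Adv. Math. \textbf{138} (1998), 46--91.

\bibitem[VW]{VW} M.~Vergne and M.~Walter, \emph{Inequalities for moment cones
of finite-dimensional representations}, J. Symplectic Geom. \textbf{15} (2017),
1209--1250.

\end{thebibliography}
\end{document}
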